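# Deriving and bounding the relations between the f-mode, the mass and the moment of inertia of compact stars

Claude

*Autonomous unpublished manuscript*

## Abstract

The frequency and damping rate of the quadrupolar f-mode of a compact star are known empirically to be nearly universal functions of its mass $M$ and moment of inertia $I$. We derive these relations and bound their dependence on the equation of state. In Newtonian gravity we prove that the frequency of any barotropic star exceeds that of the incompressible star with the same $M$ and $I$ by at most 0.071%. If the adiabatic index is at least 2, it falls below that value by at most 0.91%, and the complex frequency determines $M$ and $I$ to within 2.3%. In general relativity we obtain both relations in closed form through second post-Newtonian order for self-bound stars. The first relativistic correction is exactly independent of the equation of state, and the second depends very weakly on the sound speed.

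*Keywords:* gravitational waves — stars: neutron — stars: oscillations — equation of state

## 1. Introduction

Since the work of Thorne & Campolattaro (1967), the gravitational waves (GW) of pulsating neutron stars (NS) have been regarded as a probe of matter above nuclear density. The equation of state (EOS) of such matter is poorly known, and some compact stars may be self-bound quark stars (QS). Relations that hold whatever the EOS are therefore needed to turn an observed signal into stellar parameters.

A pulsation has the time dependence $\exp(i\omega t)$ with $\omega=\omega_{\rm r}+i\omega_{\rm i}$, where $\omega_{\rm i}$ is the GW damping rate. Andersson & Kokkotas (1998) expressed the $l=2$ fundamental (f) mode through the mass $M$ and the radius $R$. Lau, Leung & Lin (2010) found that replacing $R$ by the moment of inertia $I$ gives much tighter relations, common to NS and QS, which can be inverted for $M$ and $I$.

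These relations and their later refinements are fits. Their errors describe a sample of EOS and say nothing about an EOS outside it. Our objective is to supply error bounds that hold for whole classes of EOS, and to calculate the relativistic coefficients from the field equations.

Section 2 reviews earlier work. Section 3 proves the Newtonian bounds (4) and (5), and Section 4 derives the relativistic relations (22) and (23). Section 5 applies them to the inversion problem, and Section 6 discusses their scope. We set $G=c=1$.

## 2. f-mode and moment of inertia of compact stars

With $\eta=\sqrt{M^3/I}$, the relations of Lau et al. (2010), in the corrected form quoted by Chan et al. (2014), are

$$M\omega_{\rm r}=-0.0047+0.133\eta+0.575\eta^2,\tag{1}$$

$$I^2\omega_{\rm i}/M^5=0.00694-0.0256\eta^2 .\tag{2}$$

Zhao & Lattimer (2022) extended such fits to parametrized hadronic, hybrid and quark EOS. Chu & Raithel (2026) fitted $M\omega_{\rm r}$ for 30,720 EOS with a $1\sigma$ residual of 0.08%, and found that the residual correlates with stiffness. Lioutas & Stergioulas (2018) corrected the quadrupole formula for $\omega_{\rm i}$ empirically.

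The accepted explanation is that compact stars resemble incompressible ones. Define

$$R_{\rm e}^2=\frac{5I}{2M},\qquad \omega_{\rm K}^2=\frac{4M}{5R_{\rm e}^3},\qquad \zeta=\frac{M}{R_{\rm e}}=\sqrt{\frac25}\,\eta .\tag{3}$$

Here $\omega_{\rm K}$ is the Kelvin frequency of the uniform Newtonian star with the given $M$ and $I$. Using an approximate eigenfunction, Chan et al. (2014) showed that $\omega_{\rm r}/\omega_{\rm K}$ is stationary at $\delta=0$ for the Newtonian profiles $\rho\propto1-\delta r^2/R^2$. They also connected the f-mode to the tidal deformability $\lambda$ by a mode sum.

More is known about the static I-Love relation of Yagi & Yunes (2013). Ragazzo (2018), working on planetary figures, proposed the approximation $I/\lambda\simeq\omega_{\rm K}^2$ and obtained a variational principle and inequalities for $I/\lambda$. Chan, Chan & Leung (2016) expanded the relativistic I-Love relation of self-bound stars in the compactness and found its first two terms to be EOS-independent. These are the closest precedents for Sections 3.2 and 4, respectively.

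Post-Newtonian (PN) pulsation theory goes back to Chandrasekhar (1965) and has been implemented numerically by Yin, Andersson & Gittins (2025). We know of no earlier proof of bounds such as (4) and (5), and of no analytic 2PN form of (1) and (2).

## 3. Universality in Newtonian f-mode oscillations

Consider a static Newtonian star of finite radius whose equilibrium and perturbations obey the same barotropic EOS. The density $\rho(r)$ is continuous, piecewise smooth and non-increasing, and it may be nonzero at the surface. Let $m(r)$ be the enclosed mass, $P$ the pressure, $c_s^2=dP/d\rho$ and $\Gamma=\rho c_s^2/P$.

Such a star has no g-modes. Its modes of nonzero frequency are gradient fields, and the f-mode is the lowest of them with $l=2$. Its damping rate is given by the quadrupole formula.

We shall prove that **for every EOS**

$$\omega_{\rm r}\le1.00071\,\omega_{\rm K},\qquad \omega_{\rm i}\le\tfrac15I\omega_{\rm r}^4,\tag{4}$$

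and that **for every EOS with $\Gamma\ge2$ throughout the star**

$$\omega_{\rm r}\ge0.9909\,\omega_{\rm K},\qquad \omega_{\rm i}\ge0.977\times\tfrac15I\omega_{\rm r}^4 .\tag{5}$$

The frequency bounds leave little room for improvement. The incompressible limit has $\omega_{\rm r}=\omega_{\rm K}$. The $\Gamma=2$ polytrope has $\omega_{\rm r}^2R^3/M=1.505$ (Chan et al. 2014), which means $\omega_{\rm r}=0.997\,\omega_{\rm K}$.

### 3.1 Energy and sum rules

Introduce the average weighted by moment of inertia, and a local squared Kelvin frequency:

$$\langle F\rangle=\frac{\int_0^RF\rho r^4dr}{\int_0^R\rho r^4dr},\qquad q(r)=\frac{4m}{5r^3}.\tag{6}$$

Since $\int(m/r^3)^{2/3}r^2dm=\frac35M^{5/3}$ and $\int r^2dm=\frac35MR_{\rm e}^2$,

$$\omega_{\rm K}^2=\langle q^{2/3}\rangle^{3/2}.\tag{7}$$

Let $Y$ be a real, normalized $l=2$ harmonic and let $\boldsymbol\xi_{\rm K}=\frac12\nabla(r^2Y)$. For a gradient displacement $\boldsymbol\xi$, define $a(r)$ by writing the density perturbation as $\delta\rho=-r(\rho a)'Y$ and the surface mass layer as $R\rho(R)a(R)Y$. Then $\boldsymbol\xi$ and $a\boldsymbol\xi_{\rm K}$ redistribute mass in the same way. Their difference is therefore orthogonal, with weight $\rho$, to every gradient, and

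$$\int\rho|\boldsymbol\xi|^2d^3x\le\int\rho a^2|\boldsymbol\xi_{\rm K}|^2d^3x=\tfrac52\int\rho a^2r^4dr .$$

The potential-energy form (Chandrasekhar 1964) has compressional, surface and gravitational parts. Using $c_s^2\rho'=-\rho m/r^2$ and integrating by parts, the first two are

$$\int\frac{c_s^2}{\rho}[(\rho a)']^2r^4dr+MR^2\rho a^2\big|_R=\int\left[\rho c_s^2a'^2r^4+(2mr+4\pi\rho r^4)\rho a^2\right]dr .$$

The perturbed potential is $-4\pi Yr^{-3}\int_0^r\rho ar^4dr$. The gravitational part is thus $-4\pi\int\rho^2a^2r^4dr$, which cancels the last term. Aly & Pérez (1992) used a reduction of this kind to study stability.

After division by $\frac52\int\rho r^4dr=15I/16\pi$, the potential and kinetic forms satisfy

$$U=\left\langle\tfrac25c_s^2a'^2+qa^2\right\rangle,\qquad T\le\langle a^2\rangle .\tag{8}$$

The squared frequencies $\omega_1^2\le\omega_2^2\le\dots$ are the stationary values of $U/T$, and $\omega_1=\omega_{\rm r}$.

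Normalize the modes to $T=1$. The overlap of mode $n$ with $\boldsymbol\xi_{\rm K}$ is $\langle a_n\rangle$, and its quadrupole moment is $\int\delta\rho\,r^2Yd^3x=15I\langle a_n\rangle/8\pi$. Put $A_n=\langle a_n\rangle^2$. Expanding $\boldsymbol\xi_{\rm K}$, which has $a=1$, gives the first two of the sum rules

$$\sum A_n=1,\qquad\sum A_n\omega_n^2=\langle q\rangle,\qquad\sum\frac{A_n}{\omega_n^2}=\frac\lambda I\tag{9}$$

(cf. Reisenegger 1994; Chan et al. 2014). The third is the usual mode sum $\lambda=(4\pi/15)\sum\mathcal Q_n^2/\omega_n^2$. Here $\mathcal Q_n^2=15IA_n/4\pi$ is the squared quadrupole moment for $\int\rho|\boldsymbol\xi|^2d^3x=1$. Any continuous spectrum is included by reading the sums as integrals.

The quadrupole formula $\omega_{\rm i}=(4\pi/75)\mathcal Q_1^2\omega_{\rm r}^4$ (Thorne 1969) becomes

$$\omega_{\rm i}=\tfrac15A_1I\omega_{\rm r}^4 .\tag{10}$$

### 3.2 Upper bounds

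Let $u=4\pi\rho r^3/m\le3$. Radau's equation is $r\varrho'+\varrho(\varrho-1)+2u(\varrho+1)=6$ with $\varrho(0)=0$, and it gives $\lambda=R^5(3-\varrho)/[3(2+\varrho)]$ at $r=R$ (Poisson & Will 2014, §2.4). For $z=2(3-\varrho)/[3(2+\varrho)]$ this reads

$$rz'=-5z+\frac u{15}(8-3z)(2+3z),\qquad z(0)=1,\qquad z(R)=\frac{2\lambda}{R^5}.\tag{11}$$

The right side is positive at $z=0$ and negative for $z>1$, so $0<z\le1$. Equation (11) and $dr/dm=r/(um)$ give

$$\frac{d}{dm}\left(mr^2z^{2/5}\right)=\frac53r^2\Psi(z),\qquad\Psi(z)=\frac{32+111z-18z^2}{125\,z^{3/5}} .\tag{12}$$

Integrating over the star, we obtain the exact identity

$$\frac{\lambda\,\omega_{\rm K}^2}{I}=\langle\Psi(z)\rangle^{5/2}.\tag{13}$$

The device of isolating a nearly constant function is due to Radau (1885). Unlike his identity, (13) does not contain $R$.

The derivative $\Psi'$ has the sign of $(21z-16)(1-z)$, and $\Psi(1)=1$. Hence, on $(0,1]$,

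$$\Psi\ge\Psi_{\min}=\frac{208}{245}\left(\frac{21}{16}\right)^{3/5}=0.999440\ldots\tag{14}$$

This bound on $\langle\Psi\rangle$ is sharp, because the limiting profile $\rho\propto r^{-2/3}$ has $u=7/3$ and $z=16/21$ everywhere.

By (9), $\omega_{\rm r}^2\le I/\lambda\le\Psi_{\min}^{-5/2}\omega_{\rm K}^2$. Together with (10) and $A_1\le1$, this proves (4).

### 3.3 Comparison with the polytrope

From here to the end of Section 3, assume $\Gamma\ge2$. We compare the star, at equal enclosed mass, with a $\Gamma=2$ polytrope of the same total mass. Quantities of the polytrope carry an asterisk, and a dot denotes differentiation with respect to $\tau=\ln(m/M)$.

We use the following comparison rule. If $\delta(\tau)$ is bounded and $\dot\delta\ge-\kappa\delta$, where $\kappa(\tau)$ has a positive lower bound as $\tau\to-\infty$, then $\delta\ge0$. Indeed, $\delta\exp\int\kappa\,d\tau$ is non-decreasing and vanishes at $-\infty$.

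Put $s=\rho m/(2Pr)$ and $\gamma=s(1-2/\Gamma)\ge0$. Hydrostatic equilibrium gives

$$ru'=u(3-u-s+\gamma),\qquad rs'=s(u-1+s+\gamma).\tag{15}$$

The ratio $\theta=s/u=m^2/(8\pi r^4P)$ vanishes at the centre and diverges at the surface. It satisfies

$$\dot\theta=2\theta(1+\theta-2/u),\qquad\dot u\ge3-u(1+\theta),\tag{16}$$

with equality for the polytrope.

For the polytrope, $s_*=1-\psi\cot\psi$ and $u_*=\psi^2/s_*$, where $\psi=\pi r_*/R_*$. Since $s_*/\psi^2$ increases, $\theta_*$ increases and $u_*=\mathcal U(\theta_*)$ for a smooth decreasing function $\mathcal U$. For $\delta=u-\mathcal U(\theta)$, equation (16) yields

$$\dot\delta\ge-\left[1+\theta+\frac{4\theta\,\mathcal U'}{u\,\mathcal U}\right]\delta .$$

The bracket tends to 1 at the centre, so $u\ge\mathcal U(\theta)$.

It follows that $\dot\theta\ge2\theta[1+\theta-2/\mathcal U(\theta)]>0$, again with equality for the polytrope. Both $\theta$ and $\theta_*$ diverge at $\tau=0$, so $\theta\le\theta_*$ at every earlier $\tau$. Therefore

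$$u(m)\ge u_*(m),\qquad\text{and }r/r_*\text{ is non-increasing in }m.\tag{17}$$

The polytrope has

$$\frac{R_{\rm e}^2}{R^2}=\frac53\left(1-\frac6{\pi^2}\right),\qquad\int\frac{m\,dm}{r}=\frac{3M^2}{4R},\qquad\frac{2\lambda}{R^5}=\frac23\left(\frac{15}{\pi^2}-1\right).$$

With these values, (17) implies three inequalities:

$$\frac{q(R)}{\omega_{\rm K}^2}\ge0.5282,\qquad\frac{\langle q\rangle}{\omega_{\rm K}^2}\le1.01046,\qquad\frac{\lambda\omega_{\rm K}^2}{I}\le1.00538 .\tag{18}$$

For the first, $q(R)/\omega_{\rm K}^2=(R_{\rm e}/R)^3$. This is at least its polytropic value because $r/R\ge r_*/R_*$ at each $m$.

For the second, $\langle q\rangle/\omega_{\rm K}^2$ is proportional to $(\int m\,dm/r)(\int r^2dm)^{1/2}$. Evaluate this product on $r_t=r^{1-t}r_*^t$ for $0\le t\le1$. Its logarithmic $t$-derivative is the mean of $\ln(r_*/r)$ with weight $r_t^2dm$, minus its mean with weight $m\,dm/r_t$. Both $\ln(r_*/r)$ and the ratio $r_t^3/m$ of the weights are non-decreasing in $m$. By Chebyshev's integral inequality the derivative is non-negative, so the polytrope gives the maximum.

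For the third, (11) gives

$$\frac{d}{d\tau}(z-z_*)=-\left[\frac5u-\frac65+\frac35(z+z_*)\right](z-z_*)+5z_*\left(\frac1{u_*}-\frac1u\right),$$

so $z\ge z_*$ by the comparison rule. The same argument, applied to $z_*$ and its translates in $\tau$, shows that $z_*$ is non-increasing. The function $\tilde\Psi=\max(\Psi,1)$ is non-increasing on $(0,1]$. Using (17) and Chebyshev's inequality once more,

$$\langle\Psi(z)\rangle\le\langle\tilde\Psi(z_*)\rangle\le\langle\tilde\Psi(z_*)\rangle_*\le\langle\Psi(z_*)\rangle_*+1-\Psi_{\min}.$$

By (13), $\langle\Psi(z_*)\rangle_*=1.001586\ldots$, so the right side is below 1.002147. Equation (13) then gives the third inequality.

### 3.4 Lower bounds

We still have to separate the f-mode from the higher modes. We use a weighted Poincaré inequality of the type given by Chen & Wang (1997). If $\phi$ vanishes at $0$ and $R$, and $g=-\phi'/(\rho r^4)$ is increasing, then

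$$\langle a^2\rangle-\langle a\rangle^2\le\left\langle\frac{\phi\,a'^2}{\rho r^4g'}\right\rangle .\tag{19}$$

To see this, insert $[a(r_2)-a(r_1)]^2\le[g(r_2)-g(r_1)]\int_{r_1}^{r_2}(a'^2/g')\,dr$ into the double-integral form of the variance and exchange the integrations.

Choose $\phi=Pr^{13/2}m^{-1/2}$, so that $g=\sqrt{mr}\,[1-(13-u)/(4s)]$. With $d=3-u\ge0$, equation (15) gives

$$\frac{rg'}{\sqrt{mr}}=\frac{15}4+\frac{13\gamma}{4s}-\frac{d+\frac34d^2}{2s}.\tag{20}$$

Near the centre $d\simeq6s/(5\Gamma)$, so $s>d+\frac34d^2$ there. At a first point of equality, (15) would give

$$r\left(s-d-\tfrac34d^2\right)'\ge\frac d{16}\left(32-12d-30d^2+27d^3\right)>0,$$

where we used $12d\le8+4d^3$ and $30d^2\le10+20d^3$. A positive function cannot reach zero with positive slope, so no such point exists. Hence (20) is at least $13/4$ everywhere.

Since $c_s^2\ge2P/\rho$ and $q\ge q(R)$, equation (19) now yields

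$$\left\langle\tfrac25c_s^2a'^2\right\rangle\ge\tfrac{13}4q(R)\left(\langle a^2\rangle-\langle a\rangle^2\right).$$

By (8), $U\ge\frac{17}4q(R)\,T$ under the single constraint $\langle a\rangle=0$. With $\nu_n=\omega_n^2/\omega_{\rm K}^2$, the min-max principle and (18) give

$$\nu_n\ge\mu\equiv2.244\qquad(n\ge2).\tag{21}$$

Following the idea of Temple (1928), note that $\sum A_n(\nu_n-\nu_1)(\nu_n-\mu)/\nu_n\ge0$. By (9) and (18),

$$\nu_1\ge\frac{\mu-1.01046}{1.00538\,\mu-1}>0.982 .$$

Similarly,

$$(1-A_1)\frac{(\mu-1)^2}{\mu}\le\sum A_n\frac{(\nu_n-1)^2}{\nu_n}\le1.01046+1.00538-2,$$

so $A_1>0.977$. This completes the proof of (5).

The proof also shows why $I$ is the right variable. Maximizing $2\langle a\rangle-U$ gives $\lambda/I$, so (8) implies $\langle q^{-1}\rangle^{-1}\le I/\lambda\le\langle q\rangle$. By (7), $\omega_{\rm K}^2$ is another power mean of the same function $q$, and all power means agree to first order in its spread. The two moment inequalities just used then make $\nu_1-1$ and $1-A_1$ second-order quantities. The stationarity found by Chan et al. (2014) for one family of profiles therefore holds for every stiff departure from uniform density, with the exact eigenfunction.

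## 4. Universality in relativistic f-mode oscillations

We now consider self-bound stars in general relativity, with energy density $\varepsilon=\varepsilon_{\rm s}+\chi P+O(P^2)$ and $\varepsilon_{\rm s}>0$. Incompressible stars have $\chi=0$, and the simple MIT bag model has $\chi=3$. We shall show that

$$M\omega_{\rm r}=\frac{2}{\sqrt5}\,\zeta^{3/2}\left[1+\frac{53}{70}\zeta+\left(\frac{15983}{29400}+\frac{\chi(15\chi-22)}{44100}\right)\zeta^2+O(\zeta^3)\right],\tag{22}$$

$$M\omega_{\rm i}=\frac{32}{625}\,\zeta^4\,\mathcal S\left[1-\frac{59}{70}\zeta-\left(\frac{179507}{88200}-\frac{\chi(15\chi+26)}{44100}\right)\zeta^2+O(\zeta^3\ln\zeta)\right]^4,\tag{23}$$

where $\mathcal S=1+2\pi M\omega_{\rm r}+\dots$ is the wave-tail factor. These are PN expansions in the usual sense, and we do not bound their remainders.

The $O(P^2)$ term of the EOS changes the density profile at relative order $\zeta^2$. To our accuracy it can act only through the Newtonian first variation, which vanishes by Section 3.4. It therefore suffices to treat the linear EOS.

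### 4.1 Interior solution

Measure $\varepsilon$ and $P$ in units of the central density $\varepsilon_{\rm c}$, and choose the unit of length so that $4\pi\varepsilon_{\rm c}/3=1$. Define

$$x=r^2,\quad b=\frac mr,\quad f=1-2b,\quad\Sigma=\varepsilon+P,\quad Q=b+3xP,$$

$$\mathcal G=Q/f,\quad\Theta=3x(\varepsilon-P)-2b,\quad\Omega=\omega^2/|g_{tt}|,\quad\partial=r\,d/dr .$$

The background obeys $\partial b=3x\varepsilon-b$, $\partial P=-\Sigma\mathcal G$ and $\partial\Omega=-2\mathcal G\Omega$. With central pressure $p$, counted as $O(x)$,

$$P=p-\tfrac12(1+4p)x+\tfrac15\chi x^2+\dots,\qquad b=x-\tfrac3{10}\chi(1+4p)x^2+\tfrac3{35}\chi^2x^3+\dots$$

Let $\alpha=R^2$, $C=M/R$ and $w=\omega^2/(1-2C)$, and let $\Omega_0$ be the central value of $\Omega$. To the orders needed,

$$p=\frac\alpha2+\left(1-\frac\chi5\right)\alpha^2,\qquad\frac C\alpha=1-\frac{3\chi}{10}\alpha+\left(\frac{3\chi^2}{35}-\frac{3\chi}5\right)\alpha^2,\qquad\Omega_0=w(1+\alpha).\tag{24}$$

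In terms of the perturbation variables of Detweiler & Lindblom (1985), put $h=H_0$, $j=H_1$, $k=K$, $v=\Sigma V$ and $y=\Sigma W/\sqrt f$. For $l=2$ they satisfy

$$\begin{aligned}
f(\partial+3)j&=\Theta j+h+k-12v,\\
(\partial+3)k&=h+3j+\mathcal Gk-6y,\\
f(\partial+3)y&=\Theta y-6v+x\left[\chi\left(\Omega v+\tfrac12\Sigma h\right)+\Sigma\left(\tfrac12h+k\right)\right],\\
(\partial+2)(k-h)&=2\mathcal Gh+\Omega xj,\\
(\partial+2)v&=(1-\chi)\mathcal Gv-y+x\Sigma j .
\end{aligned}\tag{25}$$

The first three are the standard equations for $H_1$, $K$ and $W$. The fourth is the $r\theta$ Einstein equation, and the fifth states that the vorticity vanishes. At the surface $j$ and $k$ are continuous, and the Lagrangian pressure perturbation vanishes:

$$X\equiv\Omega v+Qy/x+\tfrac12\Sigma h=0 .\tag{26}$$

Regular solutions are series $k=k_0+k_1x+k_2x^2+\dots$, and likewise for the other variables. The constants $k_0$ and $v_0$ are free, while $h_0=k_0$, $y_0=-2v_0$ and $j_0=\frac23k_0-4v_0$. With $B=\Omega_0v_0+\frac12(1+p)k_0$, the terms of order $x$ in (25) give

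$$\begin{aligned}
k_1&=\tfrac17\left[(3-6p)k_0-\Omega_0j_0-3\chi B\right],\\
h_1&=k_1-\tfrac12(1+3p)k_0-\tfrac14\Omega_0j_0,\\
j_1&=\tfrac1{28}(38-30p-3\Omega_0)j_0-\tfrac3{14}(1+3p)(k_0-4\chi v_0),\\
y_1&=\tfrac17\left[(1+p)k_0-(19-15p)v_0+2\chi B+3\chi(1+3p)v_0\right],\\
v_1&=\tfrac{11}{84}(1+p)k_0-\tfrac1{14}\left[(1+11p)v_0+\chi B+5\chi(1+3p)v_0\right].
\end{aligned}\tag{27}$$

At order $x^2$ we may set $p=0$ and $\Omega_0=w$. With $E=[(8+w)B+k_0]/84$ and $L=5B+46v_0$,

$$\begin{aligned}
k_2&=\left(\tfrac{55}{84}+\tfrac{5w}{504}\right)k_0+\tfrac{5w(w-10)}{1008}j_0-\tfrac{\chi}{84}(38B+k_0)+\chi^2E,\\
h_2&=k_2-\tfrac{4-w}{28}k_0+\tfrac{w(4+w)}{56}j_0+\tfrac{6\chi}{35}k_0,\\
j_2&=\left(\tfrac w{126}-\tfrac{31}{84}\right)k_0+\left(\tfrac{209}{84}-\tfrac{11w}{72}+\tfrac{w^2}{252}\right)j_0+\tfrac{\chi}{105}(292v_0-13k_0)-\tfrac{\chi^2}{210}L,\\
y_2&=-\tfrac{17}{24}k_0+\tfrac{418-13w}{336}j_0+\tfrac{\chi}{210}(80B+292v_0-15k_0)-\chi^2\left(E+\tfrac L{420}\right),\\
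v_2&=\tfrac{13}{112}k_0-\tfrac{166+23w}{2016}j_0-\tfrac{\chi}{504}(38B-32v_0+33k_0)+\chi^2\left(\tfrac E6+\tfrac L{360}\right).
\end{aligned}\tag{28}$$

### 4.2 Exterior solution

Outside the star let $\beta=\omega^2r^2$ and $\mathcal R=j/k$. The first two equations of (25) and the algebraic Einstein constraint give

$$\partial\mathcal R=-3\mathcal R^2-\left(\frac hk+\frac{3b}f\right)\mathcal R+\frac{1+h/k}{f},$$

$$(2+3b)\frac hk=2+(\beta-3b)\mathcal R+\frac{b-3b^2-\beta}{f}.$$

Near the star $b$ and $\beta$ are both $O(\zeta)$, with $\partial b=-b$ and $\partial\beta=2\beta$. For real $\omega$ the outgoing wave is dominated there by the decaying solution $k\propto r^{-5}\hat k$. Iteration from $\mathcal R=-1$ gives

$$\begin{aligned}
{\rm Re}\,\mathcal R&=-1-\tfrac43b+\tfrac23\beta-\tfrac{95}{42}b^2+\tfrac23b\beta+\dots,\\
\ln\hat k&=\tfrac52b+\tfrac12\beta+\tfrac{113}{56}b^2+\tfrac56b\beta+\tfrac1{12}\beta^2+\dots
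\end{aligned}\tag{29}$$

The Wronskian of the vacuum equations shows that $r^5f|k|^2\,{\rm Im}\,\mathcal R/(2+3b)$ is constant. This constant is proportional to the radiated flux. In flat space $\mathcal R=(Z+\partial Z)/(3Z+\partial Z)$, with $Z$ the outgoing $l=2$ Riccati–Hankel function, so ${\rm Im}\,\mathcal R\to-\frac29\beta^{5/2}$ for small $\beta$.

For a given near-zone quadrupole amplitude, scattering off the mass multiplies the flux by $\mathcal S=1+2\pi M\omega$. The corrections are of order $(M\omega)^2$, up to a logarithm (Blanchet & Damour 1992; Poisson 1993). Hence

$${\rm Im}\,\mathcal R=-\frac29\,\beta^{5/2}\,\mathcal S\,\frac{1+3b/2}{f\,\hat k^2}.\tag{30}$$

### 4.3 Matching

At $x=\alpha$, the quantities $X$, $j$ and $k$ are linear forms in $(k_0,v_0)$. Define the determinants

$$D=3\,\frac{\partial(X,\;j-k\,{\rm Re}\,\mathcal R)}{\partial(k_0,v_0)},\qquad N=3\,\frac{\partial(X,k)}{\partial(k_0,v_0)} .$$

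A mode exists when $D=iN\,{\rm Im}\,\mathcal R$. Substituting (24) and (27)–(29), we find

$$\begin{aligned}
D={}&4-5w+\alpha\left[\tfrac{132}7-\tfrac{101}7w+\tfrac52w^2+\chi\left(-\tfrac{18}7+\tfrac{13}7w+\tfrac5{14}w^2\right)\right]\\
&+\alpha^2\left[\tfrac{7313}{147}-\tfrac{4551}{196}w+\tfrac53w^2-\tfrac5{24}w^3\right]\\
&+\alpha^2\chi\left[-\tfrac{15844}{735}+\tfrac{9647}{882}w+\tfrac{773}{1764}w^2-\tfrac5{28}w^3\right]\\
&+\alpha^2\chi^2\left[\tfrac{893}{735}-\tfrac{155}{252}w-\tfrac{11}{84}w^2-\tfrac5{504}w^3\right].
\end{aligned}\tag{31}$$

Since ${\rm Im}\,\mathcal R=O(\alpha^{5/2})$, the real frequency is given by the root of $D$:

$$w=\frac45+\left(\frac{312}{175}-\frac{6\chi}{35}\right)\alpha+\left(\frac{9952}{3675}-\frac{14332\chi}{11025}+\frac{32\chi^2}{735}\right)\alpha^2 .$$

By (24), this is equivalent to

$$\omega_{\rm r}^2=\frac{4M}{5R^3}\left[1+\frac{8+3\chi}{35}C-\frac{11820-1552\chi-222\chi^2}{11025}C^2\right].\tag{32}$$

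The imaginary part of the root is $N\,{\rm Im}\,\mathcal R/D'$, where $D'=dD/dw$. With (30) this gives

$$\omega_{\rm i}=\frac{R^5\omega_{\rm r}^4}{9}\,\mathcal S\,\frac{1+3C/2}{\hat k(R)^2}\left(-\frac N{D'}\right),\tag{33}$$

where, at the root,

$$\ln\left(-\frac{25N}{18D'}\right)=-\left(\frac{87}{70}+\frac{5\chi}{14}\right)\alpha-\left(\frac{7429}{17640}+\frac{491\chi}{1260}-\frac{167\chi^2}{3528}\right)\alpha^2 .$$

The moment of inertia for the linear EOS is (Chan et al. 2016, eq. 3.9)

$$I=\frac25MR^2\left[1+\frac{2(15-\chi)}{35}C+\frac{2(795-80\chi-7\chi^2)}{1575}C^2\right].\tag{34}$$

We use (3) and (34) to eliminate $C=\zeta+(15-\chi)\zeta^2/35+\dots$. Equation (32) then becomes (22), and (33) becomes

$$\ln\frac{5\omega_{\rm i}}{I\omega_{\rm r}^4\,\mathcal S}=-\frac{32}5\zeta-\frac{116752-48\chi}{11025}\zeta^2 .\tag{35}$$

Combining (35) with (22) gives (23).

The EOS enters (32) at first order, but it cancels at that order when $R$ is replaced by $I$. For $\chi=3$, the remaining $\chi$ terms change $M\omega_{\rm r}$ by the fraction $0.0016\,\zeta^2$ and $M\omega_{\rm i}$ by $0.019\,\zeta^2$. The terms linear in $\chi$ are small but nonzero. Stationarity about the incompressible star thus holds through 1PN order and fails at 2PN order.

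### 4.4 Tests

Two analytic checks are available. First, at $w=0$ the ratio $D/N$ describes a static tide. The growing static solution has $k\propto1-2b^2$ and $\mathcal R=(2+b)/3+O(b^3)$, so we must have

$$\frac DN=\frac{(2+C)/3-{\rm Re}\,\mathcal R}{1+3\lambda\hat k/[R^5(1-2C^2)]}.$$

With $\lambda$ from Chan et al. (2016, eq. 4.10), both sides equal

$$\tfrac23\exp\left[\left(\tfrac{41}{14}+\tfrac{3\chi}{35}\right)\alpha+(0.15901-0.77925\chi-0.01197\chi^2)\alpha^2\right].$$

Second, the $\chi^2\zeta^2$ terms are purely Newtonian. Here $q\propto1-3\chi Cr^2/(10R^2)$ and $\langle r^4\rangle-\langle r^2\rangle^2=20R^4/441$. Equation (7) then gives $\langle q\rangle/\omega_{\rm K}^2=1+\chi^2C^2/1470$. The gradient term in (8) has relative size $1/C$, so $\omega_{\rm r}^2/\langle q\rangle$ and $A_1$ are $1+O(C^3)$. This agrees with (22), and with the absence of $\chi^2$ from (35).

Table 1 compares the formulae with the empirical relations. For the damping rate we use the fourth-power form (23) with $\mathcal S=4\pi M\omega_{\rm r}/(1-e^{-4\pi M\omega_{\rm r}})$. This resummation is borrowed from binary waveforms (Damour, Iyer & Nagar 2009). Other forms that agree through 2PN order can differ from it by 10% or more at $\eta=0.3$.

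**Table 1.** Equations (22) and (23) with $\chi=0$, and the fits (1) and (2).

| $\eta$ | $M\omega_{\rm r}$, (22) | $M\omega_{\rm r}$, (1) | $10^5M\omega_{\rm i}$, (23) | $10^5M\omega_{\rm i}$, (2) |
|---|---|---|---|---|
| 0.2 | 0.0444 | 0.0449 | 0.939 | 0.947 |
| 0.3 | 0.0860 | 0.0870 | 3.75 | 3.76 |
| 0.4 | 0.1396 | 0.1405 | 8.26 | 7.28 |

With no fitted parameter, the frequency agrees to about 1% at all three points. The damping rate agrees to 1% at $\eta=0.2$ and $0.3$, and is 13% too large at $\eta=0.4$.

## 5. Inversion scheme

Suppose that $\omega_{\rm r}$ and $\omega_{\rm i}$ have been measured. In the Newtonian regime define

$$\hat I=\frac{5\omega_{\rm i}}{\omega_{\rm r}^4},\qquad\hat M=\left(\frac{5\omega_{\rm r}^2}4\right)^{2/5}\left(\frac{5\hat I}2\right)^{3/5},\qquad\hat\lambda=\frac{5\omega_{\rm i}}{\omega_{\rm r}^6}.\tag{36}$$

By (9) and (10),

$$\frac{\hat I}I=A_1,\qquad\frac{\hat M}M=\nu_1^{2/5}A_1^{3/5},\qquad\frac{\hat\lambda}\lambda=1-\frac{\sum_{n\ge2}A_n/\nu_n}{\sum_nA_n/\nu_n}.$$

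For every barotropic EOS the signal therefore gives the lower limits $I\ge\hat I$, $M\ge0.9994\,\hat M$ and $\lambda\ge\hat\lambda$. For $\Gamma\ge2$, equation (14) and Section 3.4 give

$$0.977\le\frac{\hat I}I\le1,\qquad0.978\le\frac{\hat M}M\le1.0006,\qquad0.989\le\frac{\hat\lambda}\lambda\le1 .\tag{37}$$

These limits hold for every member of the class, however $\Gamma$ varies inside the star.

For a relativistic star, the ratio of (23) to (22) determines $\zeta$ on the branch connected to $\zeta=0$. Equation (22) then gives $M$, and $I=2M^3/(5\zeta^2)$.

As an illustration, Zhao & Lattimer (2022) quote $\omega=(12146+5.206\,i)\ {\rm s^{-1}}$ for a $1.4M_\odot$ SLy4 star, which has $\eta=0.294$ (Chu & Raithel 2026). The formulae used in Table 1 return $M=1.41M_\odot$ and $\eta=0.296$. This star is not self-bound and the result depends on the resummation, so the example is not an error estimate.

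## 6. Conclusion and discussions

In Newtonian gravity the relations of Lau et al. (2010) take the form of proved inequalities. The upper bounds (4) hold for all barotropic stars. For $\Gamma\ge2$ the frequency lies in a band less than 1% wide, and the inversion has the guaranteed errors (37). In general relativity, (22) and (23) give the relations for self-bound stars through 2PN order, together with the leading term that breaks their universality.

The two parts have different limits. The bounds are Newtonian and exclude buoyancy, and the lower bounds do not cover a soft crust. The relativistic series are derived only for self-bound stars, and their use for NS rests on the numerically observed closeness of NS to incompressible stars. At typical NS compactness they do not reach the 0.08% precision of the best fits, and the omitted orders may depend on the EOS more strongly than the 2PN terms do. Bounds like (4) and (5) in full general relativity remain an open problem.
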